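\documentclass[11pt,a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\G}{\mathcal G}
\newcommand{\Hyp}{\mathbb H^2}

\title{Counting closed geodesics on surface amalgams by packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the upper bound of Parlier and Wu on the number of closed geodesics of a hyperbolic surface amalgam. Distinct geodesics determine disjoint boxes in a Cartesian power of the amalgam, and the bound follows by comparing volumes. The resulting estimate is stronger than the original: the gluing length enters the entropy bound only through a logarithm.
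\end{abstract}

\section{Introduction}

On a closed hyperbolic surface, the number of closed geodesics of length at most $L$ is bounded in terms of $L$ and the area alone \cite[Lemma 6.6.4]{Buser}. This fails if three or more sheets may meet along a geodesic. The spaces obtained in this way are the proper hyperbolic surface amalgams, studied by Buyalo \cite{Buyalo} and Lafont \cite{Lafont}. Buyalo showed that their entropy exceeds $1$ and tends to infinity with the length of a gluing curve.

Parlier and Wu \cite{PW} found an explicit bound in this setting. Write $\G_X(L)$ for the set of primitive unoriented closed geodesics of length at most $L$ on $X$, write $\sys(X)$ for the length of a shortest closed geodesic, and put
\[
r_0=\min\left\{\frac{\log 3}{4},\frac{\sys(X)}{4}\right\}.
\]
Their result, \cite[Theorem 1.1]{PW}, consists of the right-hand bounds in the following theorem. The intermediate bounds are what our argument gives.

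\begin{theorem}\label{thm:main}
Let $X$ be a proper hyperbolic surface amalgam with area $A$ and total gluing length $B$. For every $L>0$,
\[
\#\G_X(L)\ \le\ \frac{4A}{\pi r_0^2}\left(\frac{3AB}{r_0}\right)^{L/r_0}
\ \le\ \frac{4A}{\pi r_0^{2}}\left(15+\frac{3AB}{4\pi r_0}\right)^{\frac{25AB}{\pi r_0^{2}}(L+r_0)}.
\]
Hence the entropy of $X$ satisfies
\[
h(X)\ \le\ \frac1{r_0}\log\left(\frac{3AB}{r_0}\right)\ \le\ \frac{25AB}{\pi r_0^{2}}\log\left(15+\frac{3AB}{4\pi r_0}\right).
\]
\end{theorem}

The proof in \cite{PW} covers $X$ by small balls, describes each ball as a tree times an interval, and counts the leaves of the tree. It then estimates how many balls a geodesic meets and how many neighbors a ball has. We use none of these steps. We mark $m$ equally spaced points on a closed geodesic and take the product of small balls around them. These subsets of $X^m$ are pairwise disjoint, and Fubini's theorem bounds the volume available to them. All we need to know about $X$ is a lower and an upper bound on the area of a ball.

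The disjointness rests on a classical idea: loops that stay close at the scale of the systole are homotopic. Katok \cite[p.~357]{Katok} and Katz and Sabourau \cite[Proposition 3.1]{KS} used it to code loops by words in a finite net; see also \cite[Theorem 5.1]{BE}. Their method gives an entropy bound of order $r_0^{-1}\log(A/r_0^2)$. This does not imply the bound of Parlier and Wu, which has order $r_0^{-1}$ when $A$ is fixed and $B$ is comparable to $r_0$. Our packing is a volume version of their argument, in which only the first point ranges over all of $X$. Closed surfaces immersed in an amalgam, which we use to estimate areas, appear in work of Wu \cite{Wu}.

Parlier and Wu also construct amalgams of area $4\pi$ with entropy at least a constant times $e^{B/2}/B$ \cite[Theorem 1.3]{PW}. An untwisted version of their construction gives a little more, and shows that our entropy bound is optimal in $r_0$ up to the logarithm.

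\begin{proposition}\label{prop:example}
For every $B\ge3$ there is a proper amalgam $X_B$ of area $4\pi$ and gluing length $B$, with systole comparable to $e^{-B/2}$, such that for all $L\ge 7$,
\[
\#\G_{X_B}(L)\ \ge\ 2^{\frac19e^{B/2}L-4}.
\]
\end{proposition}

\noindent\textbf{Outline of the paper.} Section \ref{sec:prelim} fixes definitions and estimates the areas of balls. Theorem \ref{thm:main} is proved in Section \ref{sec:upper}. Section \ref{sec:example} contains the example and plays no part in that proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Surface amalgams}

\begin{definition}
A \emph{proper hyperbolic surface amalgam} is a connected space $X$ made from finitely many compact hyperbolic surfaces with non-empty geodesic boundary, the \emph{chambers}, and finitely many disjoint circles, the \emph{gluing curves}. Each boundary component of a chamber is identified isometrically with a gluing curve, and each gluing curve receives at least three boundary components.
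\end{definition}

We give $X$ its path metric $d$ and its area measure. The union of the gluing curves is $\Gamma$, its length is $B$, and $A=\Area(X)$. The open ball with center $x$ and radius $\rho$ is $D(x,\rho)$. Geodesics are understood to be locally minimizing.

Near a point of $\Gamma$, the space $X$ consists of hyperbolic half-disks sharing a diameter. Any two of them form an isometrically embedded disk. In particular $X$ is locally CAT$(-1)$. We use two standard properties of compact locally CAT$(-1)$ spaces \cite[Chapters II.4, II.6 and II.11]{BH}:
\begin{enumerate}
\item[(a)] A non-constant geodesic arc whose endpoints coincide is a non-contractible loop.
\item[(b)] Each non-trivial free homotopy class contains exactly one oriented closed geodesic, and it minimizes length in the class. Thus every loop shorter than $\sys(X)$ is contractible.
\end{enumerate}

A chamber with $n$ boundary components has $-\chi\ge\max\{1,n-2\}\ge n/3$. By Gauss--Bonnet, $A\ge2\pi$ and the chambers have at most $3A/(2\pi)$ boundary components in all. Each has length at most $B$, so
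\begin{equation}\label{eq:boundary}
\sum_{\text{chambers }C}\ell(\partial C)\ \le\ \frac{3AB}{2\pi}.
\end{equation}

\subsection{Areas of balls}

Recall that a disk of radius $\rho$ in $\Hyp$ has area $4\pi\sinh^2(\rho/2)\ge\pi\rho^2$, and that a strip of width $\rho$ on one side of a geodesic of length $\ell$ has area $\ell\sinh\rho$.

\begin{lemma}\label{lem:balls}
Let $x\in X$ and $0<\rho\le\sys(X)/2$. Then
\[
\pi\rho^2\ \le\ \Area D(x,\rho)\ \le\ 4\pi\sinh^2(\rho/2)+\frac{3AB}{2\pi}\sinh\rho .
\]
\end{lemma}

\begin{proof}
Take two copies of each chamber. If $b_1,\dots,b_n$ are the boundary components attached to a gluing curve, paste the first copy of $b_i$ to the second copy of $b_{i+1}$, with indices mod $n$, using their identifications with that curve. This produces a closed hyperbolic surface, possibly disconnected or non-orientable, which maps onto $X$. The map is a covering over $X\setminus\Gamma$, and it is locally an isometric embedding because $b_i\ne b_{i+1}$. Passing to the universal cover of a component, we get a locally isometric embedding $f\colon\Hyp\to X$ and a point $o$ with $f(o)=x$. Let $\Delta\subset\Hyp$ be the open disk of radius $\rho$ about $o$.

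If two distinct points of $\Delta$ had the same image, the segment joining them would map to a geodesic loop shorter than $\sys(X)$, contradicting (a) and (b). So $f$ embeds $\Delta$ in $D(x,\rho)$, which gives the lower bound.

Now let $y\in D(x,\rho)$. If $d(y,\Gamma)\ge\rho$, a shortest path from $x$ to $y$ misses $\Gamma$. It therefore lifts to a path starting at $o$, and $y\in f(\Delta)$. If $d(y,\Gamma)<\rho$, a shortest path from $y$ to $\Gamma$ stays in one chamber $C$ and is perpendicular to $\partial C$. Then $y$ lies in the image of the strip of width $\rho$ along $\partial C$, and this image has area at most $\ell(\partial C)\sinh\rho$. Adding these areas and using \eqref{eq:boundary} gives the upper bound.
\end{proof}

\subsection{Entropy and counting}

Let $h=h(X)$ be the topological entropy of the geodesic flow, which is also the volume entropy \cite{Leuzinger}. As in \cite{PW}, we relate it to counting by a theorem of Ricks \cite[Theorem A]{Ricks}. For a compact, geodesically complete, locally CAT$(-1)$ space that is not a graph, it says that the number of oriented closed geodesics of length at most $L$ is asymptotic to $e^{hL}/(hL)$. Orientations and iterates do not affect the exponential rate, so
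\begin{equation}\label{eq:entropy}
h(X)=\lim_{L\to\infty}\frac{\log\#\G_X(L)}{L}.
\end{equation}
This serves only to turn counting estimates into statements about entropy.

\section{Counting geodesics}

\subsection{Upper bound}\label{sec:upper}

\noindent\textbf{Notation.} Put
\[
r=r_0,\qquad u=\frac{AB}{r},\qquad v=\frac{\pi r^2}{4},\qquad V=\sup_{x\in X}\Area D(x,2r).
\]
Gluing curves are closed geodesics, so $B\ge\sys(X)\ge4r$, and therefore $u\ge8\pi>25$. By Lemma \ref{lem:balls}, every ball of radius $r/2$ has area at least $v$. Since $2r<1$ and $\sinh t\le\frac54t$ on $[0,1]$, the lemma also gives
\begin{equation}\label{eq:ratio}
\frac Vv\ \le\ \frac{4}{\pi r^2}\left(4\pi\sinh^2r+\frac{3AB}{2\pi}\sinh 2r\right)\ \le\ 25+\frac{15}{\pi^2}\,u\ \le\ 3u .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We bound the number $N\ge\#\G_X(L)$ of oriented closed geodesics of length at most $L$, primitive or not. Let $m=\lceil L/r\rceil$. Cut each such geodesic $\gamma$ into $m$ arcs $\gamma_1,\dots,\gamma_m$ of equal length, so that each has length at most $r$. Say $\gamma_i$ runs from $x_i$ to $x_{i+1}$, with indices mod $m$. Assign to $\gamma$ the box
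\[
U_\gamma=D(x_1,r/2)\times\dots\times D(x_m,r/2)\ \subset\ X^m .
\]
Its volume for the product measure is at least $v^m$.

\medskip\noindent\textbf{Step 1: The boxes are disjoint.}
Suppose $U_\gamma$ meets $U_{\gamma'}$. For each $i$ there is then a path $\sigma_i$ of length less than $r$ from $x_i$ to $x_i'$. The loop
\[
\gamma_i\,\sigma_{i+1}\,(\gamma_i')^{-1}\,\sigma_i^{-1}
\]
has length less than $4r\le\sys(X)$, so it bounds a disk. Joined along the $\sigma_i$, these $m$ disks form a free homotopy from $\gamma$ to $\gamma'$. By (b), $\gamma=\gamma'$.

\medskip\noindent\textbf{Step 2: Comparing volumes.}
By the triangle inequality, every box lies in
\[
W=\{(y_1,\dots,y_m)\in X^m:\ d(y_i,y_{i+1})<2r\ \text{ for }1\le i<m\}.
\]
Integrating over $y_m,y_{m-1},\dots,y_1$ in turn shows that $W$ has volume at most $AV^{m-1}$. Hence $Nv^m\le AV^{m-1}$. Since $m-1<L/r$, inequality \eqref{eq:ratio} yields
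\[
N\ \le\ \frac Av\left(\frac Vv\right)^{m-1}\ \le\ \frac{4A}{\pi r^2}\,(3u)^{L/r}.
\]
This is the first bound of the theorem. For the second, note that
\[
3u\ \le\ 2\cdot15\cdot\frac{3u}{4\pi}\ \le\ \left(15+\frac{3u}{4\pi}\right)^{2}\ \le\ \left(15+\frac{3u}{4\pi}\right)^{25u/\pi},
\]
and that $\frac{25u}{\pi}\cdot\frac Lr\le\frac{25AB}{\pi r^2}(L+r)$. The entropy bounds follow from \eqref{eq:entropy}.
\end{proof}

\begin{remark}
Using $V\le A$ in place of \eqref{eq:ratio} gives $h(X)\le r_0^{-1}\log\big(4A/(\pi r_0^2)\big)$, a bound of the kind found in \cite{KS}. So, at fixed area, the entropy can only become large if the systole becomes small.
\end{remark}

\subsection{An example with short systole}\label{sec:example}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $P$ be the pair of pants with cuffs of lengths $B$, $B$ and $c$, where $\cosh(c/2)=7$. Let $s$ be the length of the common perpendicular of the first two cuffs. The hexagon formula \cite[Theorem 2.4.1]{Buser} reads
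\[
7=\sinh^2(B/2)\cosh s-\cosh^2(B/2),
\]
that is, $\sinh(s/2)\sinh(B/2)=2$. For $B\ge3$ we get $s\le4/\sinh(B/2)\le9e^{-B/2}$.

Paste two copies of $P$ along their third cuffs. Attach the four remaining cuffs to one circle $\Gamma$ of length $B$, so that the four feet of the two perpendiculars land on the same point. This is $X_B$. The perpendiculars close up into loops $a$ and $b$ of length $s$, whose four ends leave $\Gamma$ at right angles into four different half-disks. So every cyclically reduced word in $a^{\pm1},b^{\pm1}$ traces a closed geodesic.

Let $n=\lfloor e^{B/2}L/9\rfloor$, which is at least $3$. Consider the $2^{n-3}$ words $b^{-1}awa$, where $w$ is a word of length $n-3$ in the letters $a,b$. They are cyclically reduced, and their geodesics have length $ns\le L$. Each word contains $b^{-1}$ exactly once and does not contain $a^{-1}$. The geodesics are therefore primitive, and distinct even as unoriented curves. This proves the counting estimate.

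Finally, $\sys(X_B)\le s\le9e^{-B/2}$. By the collar lemma in $P$ \cite[Proposition 3.1.8]{Buser}, a closed geodesic crossing $\Gamma$ has length at least $\arcsinh(1/\sinh(B/2))\ge e^{-B/2}$, and one crossing the third cuff has length at least $\arcsinh(1/\sinh(c/2))$. Any other primitive closed geodesic is a cuff or a non-simple geodesic of $P$, and has length greater than $1$ \cite[Section 4.2]{Buser}.
\end{proof}

\begin{remark}
For these amalgams, Proposition \ref{prop:example} and Theorem \ref{thm:main} place the entropy between constant multiples of $r_0^{-1}$ and $r_0^{-1}\log(1/r_0)$. The proposition also contains \cite[Theorem 1.3]{PW}: if $B\ge2\log24$ and $L\ge2B+5$, then $e^{B/2}L\ge120$, so $\frac19e^{B/2}L-4\ge1+\frac{e^{B/2}}{96B}L$.
\end{remark}

\end{document}
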